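\documentclass{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\G}{\mathbb{G}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Cay}{\mathrm{Cay}}
\newcommand{\XA}{X_{\mathtt{A}}}

\begin{document}

\title[A short proof of the obstruction to self-simulation]{A short proof of the geometric obstruction to self-simulation for groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barbieri, Blot, Sablik and Salo proved that every finitely generated extraterrestrial group carries a non-sofic subshift which is effectively closed by patterns. We give a short, self-contained proof, with no hypothesis on the word problem. The original construction uses an auxiliary layer, supplied by the Lov\'asz local lemma, to recognize when two words represent the same element. We show that this never needs to be recognized: it is enough to iterate one three-cell rule on a five-letter alphabet. Non-soficity then follows by gluing two patterns inside a single ball.

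\medskip
\noindent\emph{Keywords}: Symbolic dynamics, sofic subshifts, self-simulation, word problem.

\noindent\emph{MSC2020}: \textit{Primary:} 37B10. \textit{Secondary:} 20F10, 20F65.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A subshift on a finitely generated group $\G$ is a set of colorings of $\G$ specified by a list of forbidden patterns. A finite list gives a subshift of finite type (SFT), and the subshifts that are factors of SFTs are called sofic. Since Hochman's simulation theorem~\cite{Hoc09}, much work has gone into deciding when a subshift whose list is produced by an algorithm must be sofic.

The standard counterexample on $\Z^2$ is the mirror shift~\cite{Hoc16}, attributed in~\cite{BSSfree} to Jeandel. It forces two half-planes to be reflections of each other, and it is not sofic because a large square holds more information than an SFT can pass through its boundary. Aubrun, Barbieri and Sablik~\cite{ABS17} gave counterexamples on infinite amenable groups and on multi-ended groups with decidable word problem. In the other direction, Barbieri, Sablik and Salo~\cite{BSS26} discovered the \emph{self-simulable} groups, such as $F_2\times F_2$, on which there is no counterexample.

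Barbieri, Blot, Sablik and Salo~\cite{BBSS} unified the known obstructions. They call a group \emph{extraterrestrial} if, roughly, it has pairs of large nearby sets which become very distant when a much smaller set is deleted from the Cayley graph (Definition~\ref{def:ufo}). Their examples include surface groups and Baumslag--Solitar groups, and Blot and Salo~\cite{BS26} have since applied the obstruction to graph products. The purpose of this note is to give a simpler proof of the main result of~\cite{BBSS}.

\begin{thmx}[{\cite[Theorem B]{BBSS}}]\label{thm:main}
On every finitely generated extraterrestrial group $\G$, some subshift is effectively closed by patterns but is not a topological factor of any $\G$-SFT.
\end{thmx}

As explained in~\cite{BBSS}, it follows that such a group is not strongly self-simulable, and that it is not self-simulable if it is recursively presented.

The only earlier proof we know is the original one.\footnote{Our references and comparisons are to the arXiv version of~\cite{BBSS} in which Section~4.1 is titled ``A technical lemma''. A version on V.~Salo's web page subdivides Section~4 differently; we have not seen the text of that section.} It matches two kinds of marked sites greedily and requires matched sites to carry the same bit. Its authors sketch this for groups with decidable word problem. For a general group, they add a layer that guesses the word problem. This takes a coloring lemma based on the Lov\'asz local lemma argument of~\cite{ABT19}, a lift to the free group, a coherence rule, and a compatible family of truncated matchings on quotients of balls.

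Our main observation is that all four can be dropped. We run the greedy matching over \emph{words}, repetitions included, and erase sites as soon as they are matched. Each round is then a cellular automaton that reads three cells. Composing such rules only requires concatenating words, and never requires comparing them in $\G$. We also shorten the proof of non-soficity. The original passes to a limit along a sequence of UFOs and recovers a matching and an infinite separating set in the limit. We apply compactness to the SFT beforehand, so that one UFO and one gluing in a finite ball suffice.

The idea of comparing bits along a greedy matching, the bound on the size of that matching, and the pigeonhole step are taken from~\cite{BBSS}. Matching by running through a list of translations is a classical exhaustion argument in ergodic theory, and repeatedly removing matched pairs is also how the stable matching of~\cite{HPPS09} is built. The pigeonhole step is the fooling set argument of communication complexity; see~\cite{GJ15} for the link between that subject and soficity. No result from these papers is used below.

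\section{Preliminaries}

Throughout, $\G$ is a group with a finite symmetric generating set $S$. The Cayley graph $\Cay(\G,S)$ joins $g$ to $gs$ for each $s\in S$, and $B_R$ is its ball of radius $R$ about $1_\G$. For $g\in\G$ and a word $w\in S^*$, we write $gw$ for the product of $g$ with the element that $w$ represents. The word $w^{-1}$ is obtained by reversing $w$ and inverting each letter.

\subsection{Shift spaces}

For a finite set $\Sigma$, the group acts on the compact space $\Sigma^\G$ by $(gx)(h)=x(g^{-1}h)$. A \emph{subshift} is a closed invariant subset, and a \emph{factor map} is a continuous equivariant surjection.

A \emph{pattern coding} is a map $c\colon W\to\Sigma$, where $W\subset S^*$ is finite. It \emph{occurs in $x$ at $g$} if $x(gv)=c(v)$ for all $v\in W$. The configurations in which no member of a set $\mathcal C$ of pattern codings occurs form a subshift. A subshift is an \emph{SFT} if it arises from a finite $\mathcal C$, and is \emph{effectively closed by patterns} if it arises from a recursively enumerable $\mathcal C$. It is \emph{sofic} if it is the image of an SFT under a factor map.

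\subsection{Nearest neighbor covers}

The following recoding is standard. We include its proof for completeness.

\begin{lemma}\label{lem:nn}
If $X\subset\Sigma^\G$ is sofic, there are a finite set $A$, a map $\Phi\colon A\to\Sigma$ and sets $E_s\subset A\times A$, for $s\in S$, such that $X=\{\Phi\circ y: y\in Y\}$, where
\[
Y=\{y\in A^\G : (y(g),y(gs))\in E_s \text{ for all } g\in\G,\ s\in S\}.
\]
\end{lemma}

\begin{proof}
Let $\pi\colon Z\to X$ be a factor map from an SFT. Choose a ball $D$ about $1_\G$ which contains the supports of the forbidden patterns of $Z$ and is so large that $z|_D$ determines $\pi(z)(1_\G)$. Put $A=\{z|_D:z\in Z\}$ and $\Phi(z|_D)=\pi(z)(1_\G)$. Let $(a,b)\in E_s$ if $a(sd)=b(d)$ whenever $d,sd\in D$.

Each $z\in Z$ gives a point $y\in Y$ by $y(g)(d)=z(gd)$, and $\Phi\circ y=\pi(z)$. Conversely, given $y\in Y$, put $z(g)=y(g)(1_\G)$. Induction on the length of $d\in D$ gives $y(g)(d)=z(gd)$ for all $g$. Hence $z\in Z$, and $y$ is the point given by $z$.
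\end{proof}

\section{UFOs and extraterrestrial groups}

\begin{definition}[\cite{BBSS}]\label{def:ufo}
Three disjoint finite sets $U,F,O\subset\G$, with $U\neq\varnothing$, form an \emph{$(m,k,r)$-UFO} in $\Cay(\G,S)$ if
\begin{enumerate}
\item $|U|\geq m|F|$;
\item some bijection $\mu\colon U\to O$ moves each point by distance at most $k$;
\item every path from $U$ to $O$ of length less than $r$ meets $F$.
\end{enumerate}
The group is \emph{extraterrestrial} if, for some $S$, the following holds: for each $m\in\N$ there is $k\in\N$ such that $(m,k,r)$-UFOs exist for all $r\in\N$.
\end{definition}

The condition $U\neq\varnothing$ is implicit in~\cite{BBSS}, since otherwise three empty sets would be a UFO in any group. When $\G$ is extraterrestrial we take $S$ as in the definition. We will not need the fact that the choice of $S$ is irrelevant.

\section{Extraterrestrial groups carry a non-sofic subshift}

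Think of a positive symbol as a particle and of a negative symbol as an antiparticle, the absolute value being the mass. We try all displacements in turn. At each turn, every particle which finds an antiparticle at that displacement annihilates with it. The only constraint is that the two must have equal masses. If we fill $U$ with particles and $O$ with antiparticles, an SFT cover has to compare more masses than it can record on $F$.

\subsection{The annihilation shift}

Let $\Sigma=\{-2,-1,0,1,2\}$. List all the words of $S^*$ as $w_0,w_1,\dots$, by length and then lexicographically. For $x\in\Sigma^\G$, start from $x_0=x$. Given $x_n$, define the set of \emph{pairs of round $n$} by
\[
M_n(x)=\{(g,gw_n) : g\in\G,\ x_n(g)>0>x_n(gw_n)\},
\]
and obtain $x_{n+1}$ from $x_n$ by writing $0$ at both ends of each of these pairs. The process has three properties.

\begin{enumerate}
\item[(P1)] \emph{No site lies in two pairs.} In round $n$, a positive site $g$ can be paired only with $gw_n$, and a negative site $h$ only with $hw_n^{-1}$. A paired site carries $0$ from then on.
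\item[(P2)] \emph{The sets $M_n(x)$ depend only on the signs of $x$.} Indeed, the signs of $x_n$ determine both $M_n(x)$ and the signs of $x_{n+1}$.
\item[(P3)] \emph{If $x(g)>0>x(gw_n)$, then $g$ or $gw_n$ is paired in a round $j\leq n$.} If neither is paired before round $n$, they are paired with each other in round $n$.
\end{enumerate}

\begin{definition}
A configuration $x$ has an \emph{$n$-defect at $g$} if $(g,gw_n)\in M_n(x)$ and $|x(g)|\neq|x(gw_n)|$. The \emph{annihilation shift} $\XA\subset\Sigma^\G$ is the set of configurations without defects.
\end{definition}

\begin{lemma}\label{lem:effective}
From $n$ one can compute a finite set $\mathcal C_n$ of pattern codings such that $x$ has an $n$-defect at $g$ if and only if a member of $\mathcal C_n$ occurs in $x$ at $g$. In particular, $\XA$ is a subshift and is effectively closed by patterns.
\end{lemma}

\begin{proof}
Let $\tau(a,b,c)=0$ if $a>0>b$ or $b>0>c$, and let $\tau(a,b,c)=b$ otherwise. Then
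\begin{equation}\label{eq:rule}
x_{j+1}(g)=\tau\bigl(x_j(gw_j^{-1}),\,x_j(g),\,x_j(gw_j)\bigr).
\end{equation}
A site keeps its symbol until it is paired, so $x$ has an $n$-defect at $g$ exactly when
\begin{equation}\label{eq:defect}
\bigl(x_n(g),x_n(gw_n)\bigr)\in\{(1,-2),(2,-1)\}.
\end{equation}
Substitute~\eqref{eq:rule} into~\eqref{eq:defect} for $j=n-1,\dots,0$, concatenating words without simplifying them. The result is an explicit condition on the symbols $x(gv)$, where $v$ ranges over a finite set $W_n\subset S^*$. The set and the condition are computed from $n$ alone. Let $\mathcal C_n$ consist of all maps $W_n\to\Sigma$ which satisfy the condition. Then $\XA$ is defined by the recursively enumerable set $\bigcup_n\mathcal C_n$.
\end{proof}

The relations of $\G$ have two effects here, and the algorithm need not detect either. First, a coding in $\mathcal C_n$ may give different symbols to two words which are equal in $\G$. Such a coding occurs nowhere, so forbidding it is harmless. Second, $w_n$ may be equal in $\G$ to an earlier word, in which case round $n$ is empty by~(P3). Thus our matching is the one sketched at the start of~\cite[Section~4]{BBSS}, with $\G$ ordered by first appearance in the list $(w_n)$. The point of Lemma~\ref{lem:effective} is that this order does not have to be computable.

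\subsection{Proof of Theorem~\ref{thm:main}}

By Lemma~\ref{lem:effective}, it remains to prove the following.

\begin{theorem}
If $\G$ is extraterrestrial, then $\XA$ is not sofic.
\end{theorem}

\begin{proof}
Suppose that $\XA$ is sofic. Take $A$, $\Phi$, $(E_s)$ and $Y$ from Lemma~\ref{lem:nn}, and put $q=|A|$. Call $z\in A^\G$ \emph{legal on} $K\subset\G$ if $(z(g),z(gs))\in E_s$ whenever $s\in S$ and $g,gs\in K$.

\smallskip
\emph{Choice of the UFO.} Let $k$ be given by Definition~\ref{def:ufo} for $m=2q$, and let $w_0,\dots,w_N$ be the words of length at most $k$. The sets
\[
\{z\in A^\G : z \text{ is legal on } B_R \text{ and } \Phi\circ z \text{ has an $n$-defect at } 1_\G \text{ for some } n\leq N\}
\]
are closed by Lemma~\ref{lem:effective}, and they decrease with $R$. Their intersection is empty, because $\Phi\circ y$ has no defects when $y\in Y$. By compactness, one of them is empty. For this $R$, translation gives:
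\begin{equation}\label{eq:local}
\text{if $z$ is legal on $gB_R$ and $n\leq N$, then $\Phi\circ z$ has no $n$-defect at $g$.}
\end{equation}
Fix a $(2q,k,|B_R|)$-UFO $(U,F,O)$, with its bijection $\mu$.

\smallskip
\emph{Counting.} Let $x$ equal $1$ on $U$, $-1$ on $O$ and $0$ elsewhere. Put $P=M_0(x)\cup\dots\cup M_N(x)$, a subset of $U\times O$. Each of the $|U|$ disjoint sets $\{u,\mu(u)\}$ has the form $\{u,uw_n\}$ with $n\leq N$. By~(P3), it contains one of the $2|P|$ ends of the pairs in $P$. Hence $|P|\geq|U|/2\geq q|F|$. Since $P\neq\varnothing$ and $2^q>q$, we get
\[
2^{|P|}>q^{|F|}.
\]

For each $\beta\colon P\to\{1,2\}$, modify $x$ by writing $\beta(u,o)$ at $u$ and $-\beta(u,o)$ at $o$, for every $(u,o)\in P$. The result $x^\beta$ is well defined by~(P1), and it has the same pairs as $x$ by~(P2). Pairs outside $P$ still carry $1$ and $-1$, so $x^\beta\in\XA$. Choose $y^\beta\in Y$ with $\Phi\circ y^\beta=x^\beta$. By the inequality above, there are $\beta\neq\gamma$ such that $y^\beta|_F=y^\gamma|_F$. Fix $n\leq N$ and $(u,o)\in M_n(x)$ with $\beta(u,o)\neq\gamma(u,o)$.

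\smallskip
\emph{Gluing.} Let $C$ be the connected component of $u$ in the subgraph of $\Cay(\G,S)$ induced on $uB_R\setminus F$. Every point of $C$ is joined to $u$ by a path of length less than $|B_R|$ which avoids $F$. Therefore $o\notin C$. Define
\[
z=y^\beta \text{ on } C,\qquad z=y^\gamma \text{ on } \G\setminus C.
\]
An edge within $uB_R$ either has both ends in $C\cup F$, where $z=y^\beta$, or has both ends outside $C$, where $z=y^\gamma$. So $z$ is legal on $uB_R$.

At every site, $\Phi\circ z$ agrees with $x^\beta$ or with $x^\gamma$, so it has the same signs as $x$. By~(P2), we have $(u,o)\in M_n(\Phi\circ z)$. But $\Phi\circ z$ carries $\beta(u,o)$ at $u$ and $-\gamma(u,o)$ at $o$. This is an $n$-defect at $u$, contradicting~\eqref{eq:local}.
\end{proof}

\end{document}
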